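\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\title{Uniqueness and non-uniqueness of ergodic pairs for singular or degenerate fully nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\def\R{\mathbb R}
\def\grad{\nabla}
\def\M{\mathcal M}

\begin{document}
\maketitle

\begin{abstract}
We consider solutions of $-|\grad u|^\alpha F(D^2u)+|\grad u|^\beta=f+c$ that explode on the boundary. For every uniformly elliptic homogeneous $F$, every bounded Lipschitz domain and every bounded continuous $f$, the ergodic constant $c$ is unique and is the infimum of the levels admitting bounded subsolutions. If $-c$ is a regular value of $f$, the ergodic function is unique up to constants, the infimum is not achieved, and $c$ increases strictly with the domain. For every $\alpha\neq0$ and in every dimension $N\geq2$, these three properties can fail when $-c$ is a critical value. The main tool is a strong comparison principle that holds across the critical points of the solutions.
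\end{abstract}

\section{Introduction}

The ergodic problem with infinite boundary values goes back to Lasry and Lions \cite{LL}. In a smooth bounded domain and for $1<\beta\le2$, they found exactly one constant $c$ for which
$$-\Delta u+|\grad u|^\beta=f+c$$
has a solution exploding on the boundary, and they showed that this solution is unique up to a constant. Porretta \cite{P} related this pair to the solvability of the Dirichlet problem, and Leonori and Porretta \cite{LP} treated the $p$--Laplacian. Birindelli, Demengel and Leoni \cite{BDL1} extended the theory to
$$G[u]=-|\grad u|^\alpha F(D^2u)+|\grad u|^\beta,\qquad \alpha>-1,\quad \alpha+1<\beta\le\alpha+2 .$$
Here $F$ is defined on $N\times N$ symmetric matrices, $N\ge2$, and for some $0<a\le A$
\begin{equation}\label{ell}
a\,{\rm tr}\,Y\le F(X+Y)-F(X)\le A\,{\rm tr}\,Y,\qquad F(tX)=tF(X)\qquad (Y\ge0,\ t>0).
\end{equation}
These assumptions are in force throughout. We call $(c,u)$ an \emph{ergodic pair}, $c$ an \emph{ergodic constant} and $u$ an \emph{ergodic function} if
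\begin{equation}\label{erg}
G[u]=f+c\ \hbox{ in }\Omega,\qquad u=+\infty\ \hbox{ on }\partial\Omega .
\end{equation}
The related Dirichlet problem and threshold are
\begin{equation}\label{dir}
G[u]=f+\mu\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega ,
\end{equation}
$$\mu^\star(\Omega)=\inf\{\mu\,:\,\exists\,\varphi\in C(\overline\Omega),\ G[\varphi]\le f+\mu\ \hbox{ in }\Omega\}.$$

Let $d$ be the distance from $\partial\Omega$. Theorem 1.2 of \cite{BDL1} assumes that $\Omega$ is $C^2$, that $f$ is bounded and locally Lipschitz, and that
\begin{equation}\label{smooth}
F(\grad d\otimes\grad d)\ \hbox{ is $C^2$ near }\partial\Omega .
\end{equation}
It states that the ergodic constant $c_\Omega$ is unique and equals $\mu^\star$. It also states that $\mu^\star$ is not achieved and that $c_\Omega$ increases strictly under compact inclusions, but for $\alpha\ne0$ this requires
\begin{equation}\label{sign}
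\sup_\Omega f+c_\Omega<0 .
\end{equation}
The same authors later proved uniqueness of the ergodic function, for $\beta<\alpha+2$ in \cite{BDL3} and for $\beta=\alpha+2$ in \cite{BDL4}. They need a $C^2$ domain, \eqref{smooth} and, when $\alpha\neq0$, both \eqref{sign} and a connected boundary. To our knowledge these are the best results available.

It is natural to ask whether the Lasry--Lions picture holds with none of these restrictions. We show that the smoothness of $\Omega$, condition \eqref{smooth} and the connectedness of $\partial\Omega$ are unnecessary, and that \eqref{sign} can be weakened a great deal but cannot be removed.

We say that $g$ is \emph{noncritical} in an open set if it is locally Lipschitz there and, near each of its zeros, it is $C^1$ with nonvanishing gradient. For $f\in C^1$, the function $f+c$ is noncritical exactly when $-c$ is not a critical value of $f$. In particular $f+c$ may change sign. We write $\Omega_n\to\Omega$ if each compact subset of $\Omega$ is eventually contained in $\Omega_n$, and each neighborhood of $\overline\Omega$ eventually contains $\Omega_n$.

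\begin{theo}\label{main}
Let $\Omega$ be a bounded Lipschitz domain and let $f$ be bounded and continuous in $\Omega$.
\begin{enumerate}
\item\label{i1} There is exactly one ergodic constant $c_\Omega$, and $c_\Omega=\mu^\star(\Omega)$. Problem \eqref{dir} has a solution if $\mu>c_\Omega$ and none if $\mu<c_\Omega$.
\item\label{i2} For every ergodic function $u$, the quantity $d^{\frac1{\beta-\alpha-1}}|\grad u|$ lies between two positive constants near $\partial\Omega$.
\item\label{i3} The map $\Omega\mapsto c_\Omega$ is nondecreasing. If $\Omega_n\to\Omega$ are open sets, then $\mu^\star(\Omega_n)\to c_\Omega$, provided that $\Omega_n\subset\Omega$ or that $f$ is continuous in a neighborhood of $\overline\Omega$.
\item\label{i4} Assume that $\alpha=0$ or that $f+c_\Omega$ is noncritical in $\Omega$. Then the solution of $G[u]=f+c_\Omega$ in $\Omega$ is unique up to constants, even if no boundary condition is prescribed. Moreover $\mu^\star(\Omega)$ is not achieved, and $c_{\Omega'}<c_\Omega$ for every Lipschitz domain $\Omega'\subsetneq\Omega$.
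\end{enumerate}
\end{theo}

At a critical value all the conclusions of statement \ref{i4} can fail, already for the Laplacian and for the whole range of exponents with $\alpha\neq0$.

\begin{theo}\label{counter}
Let $N\ge2$, $F={\rm tr}$, $\alpha\neq0$ and $j\in\mathbb N$, and let $B$ be a ball. There exists $f\in C^j(\R^N)$, compactly supported in $B$, such that for every bounded Lipschitz domain $\Omega\supset B$:
\begin{enumerate}
\item $c_\Omega=0$, so that the ergodic constant is not strictly increasing;
\item problem \eqref{dir} with $\mu=c_\Omega$ has a solution, so that $\mu^\star(\Omega)$ is achieved;
\item there is a continuum of ergodic functions, no two of which differ by a constant.
\end{enumerate}
\end{theo}

In this example $f$ changes sign. We do not decide whether there is an example with $f+c_\Omega\le0$, nor whether there is one for every $F$.

Section \ref{sint} contains an interior gradient bound that involves only the supremum of the right hand side. Section \ref{sbd} gives the boundary behavior of explosive solutions. The exact asymptotics used in \cite{BDL1}, which are the reason for \eqref{smooth}, are replaced by a lower bound on the gradient. We obtain it by blow up and sliding, as was done for smooth domains in \cite{BDL4}.

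The strong comparison principle is proved in Section \ref{scomp}. For these operators it was known where the gradient does not vanish, see \cite{BD2}. For the $p$--Laplacian with a positive source, critical points are handled by Damascelli and Sciunzi \cite{DS} and by Le \cite{Le}, through integral estimates that have no counterpart here. We instead compare one function with translates of the other along segments that avoid the contact set.

Theorem \ref{main} is proved in Section \ref{serg} and Theorem \ref{counter} in Section \ref{scount}. Non-uniqueness caused by a sign changing source is known for the infinity Laplacian \cite{PSSW}. Our construction is different: fast angular oscillations of a solution create, in the linearized equation, a drift towards its critical set.

\bigskip
{\bf Notations}
\begin{itemize}
\item We set $m=\beta-\alpha\in(1,2]$, $\gamma=\frac{2-m}{m-1}\geq0$ and $q=\frac{\alpha+2}{\alpha+1}$. Thus $\gamma+1=\frac1{m-1}$.
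\item $\M^\pm$ are the Pucci operators with constants $a,A$.
\item Sub and supersolutions are continuous and are understood in the viscosity sense of \cite{BD1,BDL2}. Test functions with zero gradient are disregarded, and $G[u]$ is read as $0$ where $u$ is locally constant. For $\alpha\ge0$ this is equivalent to the usual definition.
\end{itemize}

\section{Interior gradient estimates}\label{sint}

We use the stability of viscosity solutions and the following known facts.

\begin{itemize}
\item[(A)] \emph{Existence} \cite{BDL2}. In a bounded $C^2$ domain, for $\lambda>0$ and $g$ bounded and continuous, $G[u]+\lambda|u|^\alpha u=g$ has a unique solution that is continuous up to the boundary and vanishes there.
\item[(B)] \emph{Comparison} \cite{BDL2}. Let $\lambda\ge0$, and let $u$ and $v$ be a sub and a supersolution in a bounded domain of this equation, with bounded continuous right hand sides $g_1$ and $g_2$. Assume $g_1<g_2$, or $g_1\le g_2$ and $\lambda>0$. If $u\le v$ on the boundary, then $u\le v$. In particular, if $G[u]\le g_1<g_2\le G[v]$ in an open set, the maximum points of $u-v$ cannot form a nonempty compact set.
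\item[(C)] \emph{Regularity} \cite[Theorem 1.1]{BDL3}. For some $\eta\in(0,1)$, solutions of $G[u]=g$ with $g$ continuous are $C^{1,\eta}_{\rm loc}$, with local estimates depending on local bounds for $|u|$ and $|g|$.
\item[(D)] \emph{Universal bound} \cite[Theorem 2.4]{BDL1}. If $G[u]=0$ in $B_1$, then $|\grad u(0)|\le C$ with $C$ independent of $u$.
\item[(E)] \emph{Uniformly elliptic theory} \cite{CC,CIL,T}. If $F(D^2u)\ge h_1$ and $F(D^2v)\le h_2$ with $h_1,h_2$ continuous, then $\M^-(D^2(v-u))\le h_2-h_1$. Nonnegative solutions of $\M^-(D^2w)\le C|\grad w|$ obey the strong minimum principle. If also $\M^+(D^2w)\ge-C|\grad w|$, they obey Harnack's inequality.
\end{itemize}

The equation has the following scaling:
\begin{equation}\label{scal}
G[u]=g\quad\Longrightarrow\quad G[\rho^\gamma u(x_0+\rho\,\cdot)]=\rho^{(\gamma+1)\beta}g(x_0+\rho\,\cdot).
\end{equation}

\begin{prop}\label{grad}
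If $G[u]=g$ in an open set $O$, with $g$ continuous and $|g|\le K$, then
$$|\grad u(x)|\le C\min\{1,{\rm dist}(x,\partial O)\}^{-\gamma-1},$$
where $C$ depends on $K$ and on the operator only.
\end{prop}

\begin{proof}
We use a doubling argument as in \cite{PQS}. If the estimate fails, there are solutions $u_n$, defined near closed balls $\overline B_{r_n}(x_n)$ with $r_n\le1$, such that $r_n|\grad u_n(x_n)|^{m-1}\to\infty$. Let $y_n$ maximize $(r_n-|y-x_n|)|\grad u_n(y)|^{m-1}$ in the ball, and set $\rho_n=|\grad u_n(y_n)|^{1-m}$. Then $\rho_n\to0$. The functions
$$v_n=\rho_n^\gamma\big(u_n(y_n+\rho_n\,\cdot)-u_n(y_n)\big)$$
satisfy $|\grad v_n(0)|=1$, and $|\grad v_n|\le2^{\gamma+1}$ in balls whose radii tend to infinity. By \eqref{scal} and (C), a subsequence converges in $C^1_{\rm loc}$ to an entire solution of $G[v]=0$ with $|\grad v(0)|=1$. This contradicts (D) applied to $\rho^\gamma v(\rho\,\cdot)$ with $\rho$ large.
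\end{proof}

The next lemma is a form of an observation of Imbert and Silvestre \cite{IS}.

\begin{lemm}\label{cut}
If $G[U]=0$, then $F(D^2U)=|\grad U|^m$ in the usual viscosity sense.
\end{lemm}

\begin{proof}
By (C), $U$ is $C^1$, and only its critical points need checking. Suppose that $P(x)=U(0)+\frac12Xx\cdot x$ touches $U$ strictly from below at $0$ and that $F(X)>0$. Then $X$ has a unit eigenvector $\xi$ with positive eigenvalue. For small $\varepsilon>0$, the function $U-P-\varepsilon|x\cdot\xi|$ has a local minimum at a point $x_\varepsilon\to0$. Since $U$ is differentiable, $x_\varepsilon\cdot\xi\ne0$. Hence the derivative of $P+\varepsilon|x\cdot\xi|$ along $\xi$ is not zero at $x_\varepsilon$, and the equation gives $F(X)\le|\grad U(x_\varepsilon)|^m\to0$, which is absurd. Contact from above is treated symmetrically.
\end{proof}

\section{Boundary behavior of explosive solutions}\label{sbd}

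Since $\Omega$ is Lipschitz, there are $\kappa,r_0\in(0,1)$ such that $B_r(z)\setminus\overline\Omega$ contains a ball of radius $2\kappa r$ whenever $z\in\partial\Omega$ and $r\le r_0$.

\begin{lemm}\label{growth}
Given $K>0$, there are $c_0,c_1\in(0,1)$ and $C_1>0$ with the following property. Let $v$ be bounded from below in a bounded open set $O$, with $G[v]\ge-K$ in $O$ and $\liminf_{x\to\partial O}v\ge R\in(-\infty,+\infty]$. Set
$$\ell(\rho)=\min\Big\{R,\inf_{O\cap B_\rho(z)}v\Big\}.$$
If $B_r(z)\setminus\overline O$ contains a ball $B_{\kappa r}(y)$, then
$$\ell(r)\ge\ell(4r)+c_1t\qquad\hbox{whenever}\qquad C_1r^q\le t\le\min\{c_0r^{-\gamma},\,R-\ell(4r)\}.$$
\end{lemm}

\begin{proof}
Let $\psi(x)=(|x|^{-p}-3^{-p})/(\kappa^{-p}-3^{-p})$, with $p$ so large that $\M^-(D^2\psi)>0$, and let $\phi=\ell(4r)+t\psi((x-y)/r)$. In $\{\kappa r\le|x-y|\le3r\}$ we have
$$G[\phi]\le|\grad\phi|^\alpha\big(-c\,t/r^2+C(t/r)^m\big)\le-c'\,t^{\alpha+1}r^{-\alpha-2}<-K$$
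if $c_0$ is small and $C_1$ is large. Moreover $\phi\le R$ there, and $\phi=\ell(4r)$ on $\partial B_{3r}(y)\subset B_{4r}(z)$. Hence $v\ge\phi$ in $O\cap B_{3r}(y)$. Since $B_r(z)\subset B_{2r}(y)$, we may take for $c_1$ the value of $\psi$ on $|x|=2$.
\end{proof}

\begin{lemm}\label{compact}
Let $O_n\to\Omega$ and $G[v_n]=g_n$ in $O_n$, with $g_n$ continuous and $|g_n|\le K$.
\begin{enumerate}
\item[(i)] Assume $\inf v_n=0$ and $\liminf_{x\to\partial O_n}v_n\ge R_n\to+\infty$, where $R_n=+\infty$ is allowed. Then a subsequence converges in $C^1_{\rm loc}(\Omega)$ to a function that tends to $+\infty$ at $\partial\Omega$.
\item[(ii)] Assume $O_n\subset\Omega$, $v_n\in C(\overline{O_n})$, $v_n=0$ on $\partial O_n$ and $|v_n|\le M$. Then a subsequence converges in $C^1_{\rm loc}(\Omega)$ to a function that tends to $0$ at $\partial\Omega$.
\end{enumerate}
\end{lemm}

\begin{proof}
For fixed $r\le r_0$ and large $n$, Lemma \ref{growth} applies to $v_n$ at every $z\in\partial\Omega$.

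(i) Take $t=c_0$ and $r_1\le r_0$ with $C_1r_1^q\le c_0$. By iteration, for each $k$ and all large $n$,
$$v_n\ge c_0c_1k\quad\hbox{in }O_n\cap B_{4^{-k}r_1}(z),\qquad z\in\partial\Omega .$$
The case $k=1$ shows that $v_n$ attains its infimum in a fixed compact subset of $\Omega$. Proposition \ref{grad} and (C) then give compactness, and the displayed bound gives the explosion of the limit.

(ii) Compactness follows from (C). We may assume $M\ge1$. Take $R=0$, write $a_n(r)=-\ell(r)\in[0,M]$, and choose $t=c_0a_n(4r)/M$. This gives
$$a_n(r)\le\max\{(1-c_0c_1/M)\,a_n(4r),\ C_1Mr^q/c_0\}.$$
So the negative part of the limit tends to $0$ at $\partial\Omega$. The same argument applies to $-v_n$, which is a supersolution with right hand side $-K$ when $F$ is replaced by $-F(-\,\cdot)$.
\end{proof}

\begin{theo}\label{bdry}
Let $G[u]=g$ in $\Omega$, with $g$ bounded and continuous, and let $u=+\infty$ on $\partial\Omega$. There is $C>0$ such that, near $\partial\Omega$,
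$$u\ge C^{-1}d^{-\gamma},\qquad C^{-1}d^{-\gamma-1}\le|\grad u|\le Cd^{-\gamma-1}.$$
\end{theo}

\begin{proof}
The upper bound is Proposition \ref{grad}. Lemma \ref{growth} with $R=+\infty$ gives, for $z\in\partial\Omega$ and small $r$,
\begin{equation}\label{step}
\inf_{\Omega\cap B_r(z)}u\ge\inf_{\Omega\cap B_{4r}(z)}u+c\,r^{-\gamma}.
\end{equation}
This implies the first inequality when $\gamma>0$, and for $\gamma=0$ that inequality is trivial. For the remaining one, fix $z_0\in\partial\Omega$. Near $z_0$ the domain is a Lipschitz epigraph in some unit direction $e$, so that $d(x+\tau e)\ge c\,(d(x)+\tau)$ for $x$ near $z_0$ and small $\tau>0$.

\smallskip
{\bf 1. A one sided estimate.} We claim that there is $\varepsilon>0$ such that, for such $x$ and $\tau$,
\begin{equation}\label{oneside}
u(x)\ge u(x+\tau e)+\tau^{-\gamma}\qquad\hbox{if }d(x)<\varepsilon\tau .
\end{equation}
Let $z\in\partial\Omega$ be nearest to $x$ and set $\tilde u=u-u(x+\tau e)$. It suffices to show that $\tilde u\ge-C\tau^{-\gamma}$ in $\Omega\cap B_\tau(z)$, since \eqref{oneside} then follows by applying \eqref{step} a fixed number of times. If $\gamma>0$, this bound holds because $u$ is bounded from below and integration of the gradient bound along $e$ gives $u(x+\tau e)\le C\tau^{-\gamma}$.

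If $\gamma=0$, we follow the classical proof of the Carleson estimate \cite{CFMS}. Join $y\in\Omega\cap B_{2\tau}(z)$ to $x+\tau e$ through the points $y+C\tau e$ and $x+C\tau e$. The gradient bound gives
$$\tilde u(y)\ge-C-C\log(2\tau/d(y)).$$
Suppose that $\tilde u(y_0)\le-L$ for some $y_0\in\Omega\cap B_\tau(z)$. If $y_i\in\Omega\cap B_{2\tau}(z)$ and $\tilde u(y_i)\le-L-i$, then $d(y_i)\le C\tau e^{-(L+i)/C}$. By \eqref{step}, applied a fixed number of times, there is $y_{i+1}\in\Omega$ with $|y_{i+1}-y_i|\le Cd(y_i)$ and $\tilde u(y_{i+1})\le\tilde u(y_i)-1$. If $L$ exceeds a constant independent of $x$ and $\tau$, the whole sequence stays in $B_{2\tau}(z)$. This is impossible because $u$ is bounded from below.

\smallskip
{\bf 2. Blow up.} Suppose that $x_n\to z_0$ and $d_n^{\gamma+1}|\grad u(x_n)|\to0$, where $d_n=d(x_n)$. Along a subsequence, $d_n^\gamma(u(x_n+d_n\,\cdot)-u(x_n))$ converges in $C^1_{\rm loc}$ to a function $U$, defined in a Lipschitz epigraph $D\ni0$, with $\grad U(0)=0$. Let $\delta$ be the distance from $\partial D$. By Lemma \ref{cut} and \eqref{oneside},
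\begin{equation}\label{class}
\begin{gathered}
F(D^2U)=|\grad U|^m,\qquad|\grad U|\le C\delta^{-\gamma-1},\\
U(y)\ge U(y+\tau e)+\tau^{-\gamma}\quad\hbox{if }\delta(y)<\varepsilon\tau .
\end{gathered}
\end{equation}

Fix $\tau>0$ and let $W=U(\cdot+\tau e)-U$. Then $W<0$ where $\delta<\varepsilon\tau$, and $|W|\le C\tau\delta^{-\gamma-1}$. If $\sup W>0$, then $\delta$ stays between two positive constants along a maximizing sequence. Translating along this sequence and passing to the limit, we obtain another pair $(D,U)$ satisfying \eqref{class} for which $W$ attains a positive maximum. By (E), $W$ is then constant, which contradicts its decay. Hence $W\le0$.

Harnack's inequality therefore applies to $(U-U(\cdot+\tau e))/\tau$, with constants independent of $\tau\le1$. Letting $\tau\to0$, we find for every $y\in D$
$$0\le-\partial_eU(y)\le-C_y\,\partial_eU(0)=0 .$$
This contradicts the last property in \eqref{class}.
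\end{proof}

\section{A strong comparison principle across critical points}\label{scomp}

\begin{theo}\label{strong}
Let $O$ be a domain, let $g\in C(O)$, and let $u,v\in C^{1,\eta}_{\rm loc}(O)$ satisfy
$$G[u]\le g\le G[v],\qquad u\le v\qquad\hbox{in }O.$$
If $\alpha=0$, or if $g$ is noncritical in $O$, then either $u<v$ in $O$ or $u\equiv v$.
\end{theo}

The proof applies without change when the term $|\grad u|^\beta$ is absent from $G$.

Throughout this section we set
$$w=v-u,\qquad D=\{w>0\},\qquad \Sigma=O\cap\partial D,\qquad H(x,p)=|p|^m-g(x)|p|^{-\alpha}.$$
We have to show that $\Sigma$ is empty. Where the gradients do not vanish, $F(D^2u)\ge H(x,\grad u)$ and $F(D^2v)\le H(x,\grad v)$. Near a point of $\Sigma$ at which $\grad u=\grad v\neq0$, fact (E) would give $\M^-(D^2w)\le C|\grad w|$ and hence $w\equiv0$, which is impossible. For $\alpha=0$ this argument applies at every point and proves the theorem. So we assume that $g$ is noncritical, and we know that
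\begin{equation}\label{crit}
\grad u=\grad v=0\quad\hbox{on }\Sigma .
\end{equation}

\begin{lemm}\label{slide}
Let $0\in\Sigma$ and $n\ge1$, and let $E$ be a compact set of unit vectors. Assume that either $g(0)\ne0$, or $\grad g(0)\cdot e<0$ for all $e\in E$. Then there are $\rho,\tau_0>0$ such that
$$u(y+\tau e)\le v(y)+\tau^{n+1}$$
whenever $e\in E$, $0<\tau\le\tau_0$ and the segment $[y,y+\tau e]$ lies in $\overline D\cap B_\rho$.
\end{lemm}

\begin{proof}
Fix an integer $j>\max\{2n,5/(1+\alpha)\}$ and set $\sigma=1/j$. We shall choose first $\rho$ and then $\tau_0$ small. The constants $c,C$ depend on neither of them, nor on $e$. By \eqref{crit},
$$\omega=\sup_{B_{2\rho}}(|\grad u|+|\grad v|)\to0\qquad\hbox{as }\rho\to0 .$$
The function $V(x)=((|x|-\rho)^+)^j$ is convex and $C^2$, with $|\grad V|\le CV^{1-\sigma}$ and $|D^2V|\le CV^{1-2\sigma}$. For $t>0$ define
$$\Phi_t(x,y)=u(x)-v(y)-\frac t{j+1}\Big|\frac{x-y}t-e\Big|^{j+1}-t\int_0^1V(y+s(x-y))\,ds .$$
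Let $M(t)$ be the maximum of $\Phi_t$ over the compact set $\mathcal A$ of pairs with $[y,x]\subset\overline D\cap\overline B_{2\rho}$. It is continuous in $t$.

\smallskip
{\bf 1. A first crossing time.} Let $(x,y)\in\mathcal A$ satisfy $\Phi_t(x,y)\ge0$, and put $\xi=\frac{x-y}t-e$. Since $u(x)-v(y)\le\omega|x-y|$, we have $|\xi|^{j+1}\le(j+1)\,\omega\,(1+|\xi|)$. Since also $u(x)\ge v(y)$, for small $\rho$ we get
\begin{equation}\label{small}
|\xi|\le C\omega^{\frac1{j+1}}\le\tfrac12,\qquad|x-y|\le2t,\qquad w(x),\,w(y)\le2t .
\end{equation}
As $t\to0$, such points $y$ approach $\Sigma$. Since $\Phi_t(x,y)\le u(x)-u(y)$, it follows from \eqref{crit} that $M(t)^+=o(t)$.

Suppose that the conclusion fails for some $\tau\le\tau_0$, and set $\theta=\tau^n$. Then $M(\tau)>\theta\tau$. So there is $t\in(0,\tau)$ such that
$$M(t)=\theta t,\qquad M(t')<\theta t'\quad\hbox{for }0<t'<t .$$
From now on $(x,y)$ is a maximum point of $\Phi_t$ in $\mathcal A$.

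\smallskip
{\bf 2. The maximum is interior.} For $0<s<1$ and $z=y+s(x-y)$,
$$\Phi_t(x,y)=\Phi_{(1-s)t}(x,z)+\Phi_{st}(z,y)+w(z).$$
By the choice of $t$, the first two terms on the right add up to less than $\theta t$. Hence $w(z)>0$.

Next, $\Phi_{st}(z,y)\le\theta st$, with equality at $s=1$. Differentiating in $s$ at $s=1$ gives $\grad u(x)\cdot(x-y)\ge t(\theta+V(x))$. In the same way, $\Phi_{(1-s)t}(x,z)\le\theta(1-s)t$ gives $\grad v(y)\cdot(x-y)\ge t(\theta+V(y))$. Therefore
\begin{equation}\label{lowgr}
2|\grad u(x)|\ge\theta+V(x),\qquad2|\grad v(y)|\ge\theta+V(y).
\end{equation}
By \eqref{crit}, neither $x$ nor $y$ is in $\Sigma$, and so $[y,x]\subset D$.

If one of the endpoints were on $\partial B_{2\rho}$, it would belong to
$$\overline D\cap\overline B_{2\rho}\cap\{|\grad u|+|\grad v|\ge\rho^j/2\}.$$
This is a compact subset of $D$, so $w$ has a positive minimum on it. For small $\tau_0$ this contradicts \eqref{small}. Thus $(x,y)$ is interior to $\mathcal A$.

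\smallskip
{\bf 3. Use of the equation.} Set
$$p=\grad u(x),\qquad p'=\grad v(y),\qquad P=|\xi|^{j-1}\xi,\qquad \varpi=\max\{|p|,|p'|\}\le\omega .$$
By \eqref{lowgr} and convexity, $V\le2\varpi$ on $[y,x]$, and $t^n\le\theta\le2\varpi$. The first order conditions give
$$|p-P|+|p'-P|\le Ct\varpi^{1-\sigma}\le C\varpi^{1+\frac1n-\sigma}.$$
For small $\rho$, the vector $P$ and all the points of $[p,p']$ therefore have norm in $[\varpi/2,2\varpi]$. The Hessian of the penalization in $\Phi_t$, evaluated on a vector $(\zeta_1,\zeta_2)$, is at most
$$\frac{C\varpi^{1-\sigma}}t|\zeta_1-\zeta_2|^2+Ct\varpi^{1-2\sigma}(|\zeta_1|^2+|\zeta_2|^2).$$

We apply the theorem on sums \cite{CIL} and test the matrix inequality with unequal weights, as in \cite{IL,CDLP,BDL1}. Taking $(\zeta_1,\zeta_2)=(\zeta,\sqrt{1+h}\,\zeta)$ with $|h|\le\frac12$, we find $(p,X)\in\overline J^{2,+}u(x)$ and $(p',Y)\in\overline J^{2,-}v(y)$ such that
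$$X\le(1+h)Y+C\Big(\frac{h^2\varpi^{1-\sigma}}t+t\varpi^{1-2\sigma}\Big)I .$$
Choose $h=t\varpi^{-2\sigma}\,{\rm sign}\,g(y)$. This is admissible for small $\rho$, because $|h|\le C\varpi^{\frac1n-2\sigma}$. By \eqref{ell} and the two differential inequalities,
$$H(x,p)-H(y,p')-hH(y,p')\le Ct\varpi^{1-5\sigma}.$$
On the other hand,
\begin{align*}
H(x,p)-H(y,p)&=(g(y)-g(x))|p|^{-\alpha},\\
|H(y,p)-H(y,p')|&\le Ct\varpi^{m-\sigma}+Ct|g(y)|\varpi^{-\alpha-\sigma},\\
-hH(y,p')&\ge c\,t|g(y)|\varpi^{-\alpha-2\sigma}-Ct\varpi^{m-2\sigma}.
\end{align*}
Multiplying by $|p|^\alpha/t$ and using $m>1$, we arrive at
$$\frac{g(y)-g(x)}t+|g(y)|\big(c\,\varpi^{-2\sigma}-C\varpi^{-\sigma}\big)\le C\varpi^{1+\alpha-5\sigma}.$$
The right hand side tends to $0$ with $\rho$. If $g(0)\neq0$, the first term on the left is bounded and the second tends to $+\infty$. If instead $\grad g(0)\cdot e<0$ on $E$, then for small $\rho$ the second term is nonnegative, and the first is bounded below by a positive constant because $x-y=t(e+\xi)$ with $\xi$ small. In both cases we have a contradiction.
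\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Suppose that $\Sigma\ne\emptyset$. For a unit vector $\nu$ and $\delta\in(0,\frac12)$, let $\Gamma_\delta=\{x\cdot\nu\ge\delta|x|\}$. We claim that the origin can be placed on $\Sigma$, and $\nu$ chosen, so that for every $\delta$ and for $r$ small
\begin{equation}\label{cone}
\Gamma_\delta\cap B_r\subset\overline D,\qquad\hbox{and either $g\le-c|x|$ or $g\ge c|x|$ in }\Gamma_\delta\cap B_r ,
\end{equation}
with $c>0$ depending on $\delta$.

If $g\not\equiv0$ on $\Sigma$, there is a small ball in $D$ that touches $\Sigma$ at a point where $g\ne0$. We take this point as the origin and the inner normal as $\nu$. If $g\equiv0$ on $\Sigma$, we take any point of $\Sigma$ as the origin. In a suitable neighborhood of it, the sets $\{g>0\}$ and $\{g<0\}$ are connected and do not meet $\Sigma$. One of them meets $D$ and is therefore contained in $D$. We take $\nu=\pm\grad g(0)/|\grad g(0)|$ pointing into that set. This proves \eqref{cone}.

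Let $b=1+\eta/2$ and $\psi(x)=(x\cdot\nu)^b-(2\delta|x|)^b$. Since $(x\cdot\nu)^{b-2}\ge|x|^{b-2}$, we can fix $\delta$ so small that $\M^-(D^2\psi)\ge c|x|^{b-2}$ in the interior of $\Gamma_{2\delta}$. There $x\cdot\grad\psi=b\psi>0$, so $\grad\psi\neq0$.

Fix $n\geq1$ with $n>2/(\alpha+1)$, and let $G^-$ be the operator $G$ with $F=\M^-$. If $g<0$ in the cone, set $z=u(0)-u$ and apply Lemma \ref{slide} to segments starting at $0$. If $g>0$ in the cone, set $z=v-v(0)$ and apply it to segments ending at $0$. In both cases the hypothesis on the directions holds. For $r$ small we obtain
$$z\ge-|x|^{n+1},\qquad G^-[z]\ge c|x|\qquad\hbox{in }\Gamma_\delta\cap B_r .$$

We next show that $z>0$ in $\Gamma_{2\delta}\setminus\{0\}$ near the origin. Let $x_1$ be such a point and let $s=|x_1|$. The ball $B_{\delta s/2}(x_1)$ lies in $\Gamma_\delta$. In this ball the function
$$\phi=\varepsilon s^{\frac1{\alpha+1}}\big((\delta s/2)^q-|x-x_1|^q\big)-(2s)^{n+1}$$
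satisfies $G^-[\phi]\le C\varepsilon^{\alpha+1}s$, and $\phi\le z$ on its boundary. For a small $\varepsilon$ independent of $s$, (B) gives
$$z(x_1)\ge c'\,s^{1+\frac2{\alpha+1}}-(2s)^{n+1},$$
which is positive for small $s$.

Fix $r$ small. For small $\varepsilon$, we now have $\varepsilon\psi\le z$ on the boundary of $\Gamma_{2\delta}\cap B_r$, and $G^-[\varepsilon\psi]<0$ in its interior. Hence $z\ge\varepsilon\psi$ there, and so $z(t\nu)\ge c\,t^{1+\eta/2}$. But \eqref{crit} gives $|z(x)|\le C|x|^{1+\eta}$, a contradiction.
\end{proof}

\section{Ergodic pairs}\label{serg}

\subsection{Supersolutions that explode inside the domain}

Let $G[u]=g$, and let $S$ be a $C^2$ function with $s=S'>0$. Since $u\in C^1$, the chain rule applied to test functions gives
\begin{equation}\label{chain}
G[S(u)]\ge s^{\alpha+1}g+(s^\beta-s^{\alpha+1})|\grad u|^\beta-s^\alpha\big(A(s')^+-a(s')^-\big)|\grad u|^{\alpha+2},
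\end{equation}
where $s$ and $s'$ are evaluated at $u$.

Set $\vartheta=\frac{m-1}{2\beta}$. Given $t_1,L,\varepsilon>0$ and $\Lambda\ge0$, take a continuous function $\chi:\R\to[0,1]$ equal to $0$ for $t\le t_1$ and to $1$ for $t\ge t_1+1$. Let $s$ be the maximal solution, defined on $(-\infty,t_*)$, of
\begin{equation}\label{ode}
s'=\chi(t)\,\frac{\vartheta\,(s^\beta-1)}{2AL\,t\,s^\alpha}-(1-\chi(t))\,\Lambda\,(s-1),\qquad s(t_1)=1+\varepsilon .
\end{equation}
Note that $s>1$. Let $S$ be a primitive of $s$.

\begin{lemm}\label{bend}
We have $t_*<\infty$, and $S(t)\to+\infty$ as $t\to t_*$. As $\varepsilon\to0$, $t_*\to\infty$ and $s\to1$ locally uniformly. If $G[u]=g$ and
\begin{equation}\label{hyp}
\grad u\ne0,\qquad g\ge-\vartheta|\grad u|^\beta,\qquad|\grad u|^{2-m}\le Lu\qquad\hbox{in }\{u\ge t_1\},
\end{equation}
then
$$G[S(u)]\ge g+\frac\vartheta2(s^\beta-1)|\grad u|^\beta>g\qquad\hbox{in }\{t_1\le u<t_*\}.$$
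\end{lemm}

\begin{proof}
Since $m>1$, the integral $\int^\infty s^\alpha(s^\beta-1)^{-1}ds$ converges, whereas $\int^\infty dt/t$ diverges. So $s$ blows up at a finite $t_*$. Since $m\le2$, we have $(\log s)'\le Cs$, and hence $S$ blows up too. The behavior as $\varepsilon\to0$ follows from continuous dependence, because $s\equiv1$ solves the differential equation.

By concavity, $s^{\alpha+1}-1\le\frac{\alpha+1}\beta(s^\beta-1)$. Also $1-\frac{\alpha+1}\beta(1+\vartheta)\ge\vartheta$. Therefore \eqref{chain} and \eqref{hyp} give
\begin{align*}
G[S(u)]-g&\ge(s^{\alpha+1}-1)(g-|\grad u|^\beta)+(s^\beta-1)|\grad u|^\beta-As^\alpha(s')^+|\grad u|^{\alpha+2}\\
&\ge|\grad u|^\beta\big(\vartheta(s^\beta-1)-ALu\,s^\alpha(s')^+\big),
\end{align*}
and we conclude by \eqref{ode}.
\end{proof}

\begin{prop}\label{key}
Let $(c,v)$ be an ergodic pair in $\Omega$.
\begin{enumerate}
\item[(i)] For each $\mu<c$ there is a compact set $\mathcal K\subset\Omega$ such that $G[\varphi]\le f+\mu$ has no solution in any open set containing $\mathcal K$.
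\item[(ii)] If $G[u]\le f+c$ in $\Omega$, then $u-v$ attains its supremum in $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{bdry} and the identity $(\gamma+1)(2-m)=\gamma$, the function $v$ satisfies \eqref{hyp} with $g=f+c$, for $t_1$ and $L$ large. Take $\Lambda=0$, and let $S_\varepsilon$ be the primitive with $S_\varepsilon(t_1)=t_1$. Since $s=1+\varepsilon$ for $t\le t_1$, Lemma \ref{bend} and \eqref{chain} give
$$G[S_\varepsilon(v)]\ge f+c-C\varepsilon\qquad\hbox{in }\{v<t_*\}.$$
Moreover $S_\varepsilon(v)$ explodes on the boundary of this set, and $\mathcal K=\{v\le t_*\}$ is compact in $\Omega$.

(i) If $\varphi$ existed, the maximum points of $\varphi-S_\varepsilon(v)$ in $\{v<t_*\}$ would form a nonempty compact set. For $C\varepsilon<c-\mu$ this contradicts (B).

(ii) In $\{t_1<v<t_*\}$ the function $S_\varepsilon(v)$ is a strict supersolution at level $c$. By (B), some maximum point of $u-S_\varepsilon(v)$ lies in the compact set $\{v\le t_1\}$. Letting $\varepsilon\to0$, we get $u-v\le\max_{\{v\le t_1\}}(u-v)$ in $\Omega$.
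\end{proof}

\subsection{Existence, uniqueness and dependence on the domain: proof of Theorem \ref{main}}

We first adapt to our setting the alternative of \cite{P} and \cite[Theorem 1.1]{BDL1}. Let $O_n\subset\Omega$ be $C^2$ domains with $O_n\to\Omega$, and let $0<\lambda_n\to0$. Let $u_n$ be the solution, given by (A), of
$$G[u_n]+\lambda_n|u_n|^\alpha u_n=f+\mu\ \hbox{ in }O_n,\qquad u_n=0\ \hbox{ on }\partial O_n .$$

\begin{prop}\label{alt}
Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] The sequence $u_n$ is bounded and converges locally uniformly to a solution of \eqref{dir}.
\item[(b)] We have $\min u_n\to-\infty$, $\lambda_n|u_n|^\alpha u_n\to-l\le0$ and $u_n-\min u_n\to v$ locally uniformly, where $l$ is a constant and $(\mu+l,v)$ is an ergodic pair.
\end{enumerate}
If $G[\varphi]\le f+\mu$ has a bounded solution in $\Omega$, then (a) holds.
\end{prop}

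\begin{proof}
Let $K=1+\sup|f+\mu|$. Comparison with constants gives $\lambda_n|u_n|^{\alpha+1}\le K$. Comparison with an affine function that is positive in $\overline\Omega$ and has slope $K^{1/\beta}$ gives $u_n\le C$.

If $\min u_n$ is bounded along a subsequence, Lemma \ref{compact}(ii) gives (a). Otherwise Lemma \ref{compact}(i) applies to $u_n-\min u_n$. Then $u_n/\min u_n\to1$ locally uniformly, and (b) holds with $l=\lim\lambda_n|\min u_n|^{\alpha+1}$ along a further subsequence. Finally, if $\varphi$ is a bounded subsolution, then $u_n\ge\varphi-\sup\varphi$ by (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Statements \ref{i1} and \ref{i2}.} Constants are subsolutions at level $-\inf f$, so $\mu^\star<+\infty$. Next let $B_\rho(x_0)\subset\subset\Omega$ and
$$\phi=(\rho^q-|x-x_0|^q)^{-\gamma-1}.$$
Near $x_0$, the function $G[\phi]$ is bounded by the choice of $q$. Near $\partial B_\rho(x_0)$ it is positive, since $(\gamma+2)m>\gamma+3$. So $\phi$ is an explosive supersolution with a bounded right hand side, and (B) shows that $\mu^\star>-\infty$.

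For each $\mu<\mu^\star$, problem \eqref{dir} has no solution, so Proposition \ref{alt} provides an ergodic constant not smaller than $\mu$. By Proposition \ref{key}(i), any ergodic constant is at most $\mu^\star$, and is also at most any other ergodic constant. Hence there is exactly one, and it equals $\mu^\star$. If $\mu>c_\Omega$, then (b) is impossible and \eqref{dir} is solvable. Statement \ref{i2} is contained in Theorem \ref{bdry}.

\smallskip
\emph{Statement \ref{i3}.} By restriction of subsolutions, $\mu^\star$ is nondecreasing under inclusion. Proposition \ref{key}(i) gives $\liminf\mu^\star(\Omega_n)\ge c_\Omega$, which settles the case $\Omega_n\subset\Omega$.

If $f$ is continuous near $\overline\Omega$, choose $C^2$ domains $O_k\supset\overline\Omega$ with $O_k\to\Omega$. Then $\limsup_n\mu^\star(\Omega_n)\le c_{O_k}$ for every $k$, and $c_\Omega\le c_{O_k}\le\sup_{O_k}|f|$. Applying Lemma \ref{compact}(i) to ergodic functions of $O_k$ with infimum zero, we see that every limit point of $c_{O_k}$ is an ergodic constant in $\Omega$. Hence $c_{O_k}\to c_\Omega$.

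\smallskip
\emph{Statement \ref{i4}.} Let $v$ be an ergodic function and let $u$ be any solution of $G[u]=f+c_\Omega$ in $\Omega$. By Proposition \ref{key}(ii), $u-v$ has an interior maximum. By (C) and Theorem \ref{strong}, it is constant.

If $\mu^\star$ were achieved, Proposition \ref{alt} would give a bounded solution at level $c_\Omega$, which we have just excluded. Finally, suppose that $\Omega'\subsetneq\Omega$ and $c_{\Omega'}=c_\Omega$. The uniqueness just proved, applied in $\Omega'$, forces $v$ to explode on $\partial\Omega'$. This is absurd, because $\partial\Omega'$ meets $\Omega$.
\end{proof}

\begin{rema}{\rm
Suppose that $\Omega$ is $C^2$, that $c_\Omega\ge0$ and that the hypothesis of statement \ref{i4} holds. Let $u_\lambda$ solve $G[u_\lambda]+\lambda|u_\lambda|^\alpha u_\lambda=f$ with zero boundary values. Take $O_n=\Omega$ and $\mu=0$ in Proposition \ref{alt}. Only (b) can occur, and its limit is unique. So the whole family $u_\lambda-\min u_\lambda$ converges as $\lambda\to0$, whereas \cite[Theorem 1.1]{BDL1} gives convergence along a sequence.}
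\end{rema}

\begin{rema}{\rm
In \cite{BDL4} the function $f$ is merely continuous, while \eqref{sign} holds and $\partial\Omega$ is connected. That case also extends to Lipschitz domains without \eqref{smooth}, by the argument of \cite{BDL3}. Let $u$ and $v$ be ergodic functions. By Theorem \ref{bdry}, $\grad v\ne0$ in a thin collar $\{d<\delta\}$, which is connected. By Proposition \ref{key}(ii) and the weak comparison principle valid under \eqref{sign} \cite[Theorem 5.1]{BDL1}, $u-v$ attains its maximum in the collar. It is constant there by (E), and then everywhere by weak comparison.}
\end{rema}

\section{Failure at a critical value: proof of Theorem \ref{counter}}\label{scount}

In this section $F={\rm tr}$, $a=A=1$ and $\alpha\ne0$. We start with a planar construction for the linearization of $|\grad u|^\alpha\Delta u$.

\begin{lemm}\label{planar}
For every $k>1$ there are positive functions $u,w\in C^\infty(\R^2\setminus\{0\})$, homogeneous of degree $k$, such that
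$$\mathcal Lw:=\Delta w+\alpha\,\Delta u\,\frac{\grad u\cdot\grad w}{|\grad u|^2}<0\qquad\hbox{in }\R^2\setminus\{0\}.$$
\end{lemm}

\begin{proof}
Let $\phi(\theta)$ and $z(\theta)$ be smooth, odd and $2\pi$--periodic, with $|\phi|<\pi/2$. In polar coordinates set
$$u=r^k\exp\Big(k\int_0^\theta\tan\phi\Big),\qquad w=r^k\exp\Big(k\int_0^\theta z\Big).$$
These functions are well defined, because the integrands have mean zero. We have
$$\frac{\Delta u}{|\grad u|^2}=\frac{1+\phi'/k}u,\qquad\grad u\cdot\grad w=\frac{k^2uw}{r^2}(1+z\tan\phi),\qquad\Delta w=\frac{k^2w}{r^2}\Big(1+z^2+\frac{z'}k\Big).$$
Hence $\mathcal Lw=k^2r^{-2}w\,\mathcal E$, where
$$\mathcal E=1+z^2+\frac{z'}k+\alpha\Big(1+\frac{\phi'}k\Big)(1+z\tan\phi).$$

Consider the odd function
$$Z(\phi)=-\alpha\int_0^\phi\Big(\frac{\cos\phi}{\cos s}\Big)^\alpha ds,\qquad\hbox{which solves}\qquad Z'=-\alpha(1+Z\tan\phi).$$
We claim that $Z'(\phi_0)>1+Z(\phi_0)^2$ for some $\phi_0\in(0,\pi/2)$. Equivalently, $\Theta(\phi)=\arctan Z(\phi)-\phi$ has a positive derivative somewhere in this interval.

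If $\alpha<0$, then $Z\to+\infty$ as $\phi\to\pi/2$. So $\Theta$ tends to $0$ at both ends of the interval, while $\Theta'(0)=-\alpha-1<0$, and the claim follows.

If $\alpha>0$, then $Z<0$ in the interval, and $Z\to0$ at both ends by dominated convergence. So $Z'>0$ at some point. At that point $Z\tan\phi<-1$, that is, $\Theta(\phi)<-\pi/2$. Since $\Theta\to-\pi/2$ as $\phi\to\pi/2$, the claim follows again.

The even function $Q=(1+Z^2-Z')\cos^{-\alpha}\phi$ is thus negative at $\pm\phi_0$. Choose a smooth, odd, $2\pi$--periodic function $\Phi$ with $|\Phi|\le\phi_0$, equal to $\pm\phi_0$ outside a set so small that the mean $\overline Q$ of $Q(\Phi)$ is negative. Let
$$Y(\theta)=\int_0^\theta\big(\overline Q-Q(\Phi)\big),$$
which is odd and periodic. For a large integer $n$, take
$$\phi(\theta)=\Phi(n\theta),\qquad z(\theta)=Z(\phi(\theta))+\frac kn\,Y(n\theta)\cos^\alpha\phi(\theta).$$
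By the equation for $Z$, all the terms of $\mathcal E$ that contain $\phi'$ cancel. What remains is
\begin{align*}
\mathcal E&=1+z^2+\alpha(1+z\tan\phi)+Y'(n\theta)\cos^\alpha\phi\\
&=\big(Q(\phi)+Y'(n\theta)\big)\cos^\alpha\phi+O(1/n)=\overline Q\cos^\alpha\phi+O(1/n),
\end{align*}
and this is negative for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By \eqref{scal}, it is enough to prove the theorem for one ball $B$, which may be as large as we like. Fix $k>2$ with $(k-1)(\alpha+1)-1>j$, and take $u,w$ from Lemma \ref{planar}. By homogeneity, $|\grad u|$ is comparable to $r^{k-1}$, and $c_2u\le w\le C_2u$ for some $0<c_2\le C_2$.

Write $x=(x',x_N)$, and for a large $R$ set
$$X(x)=(|x'|-R,\,x_N),\qquad U=u(X),\qquad W=w(X).$$
We work in the solid torus $\{|X|<R-N\}$, which is a pair of discs if $N=2$. There
$$|\grad U|=|\grad u|(X),\qquad\Delta U=\Delta u(X)+b(x)\,\partial_1u(X),\qquad0\le b=\frac{N-2}{|x'|}\le1 ,$$
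and the same formulas hold for $U\pm\delta W$. Only the bound $0\le b\le1$ is used below. Hence the constants $\delta,t_0,t_1,t_*$ do not depend on $R$, and we fix $R$ last, so that $\{u\le t_*+1\}\subset B_{R-N}$. Let $g=G[U]$ away from the core $\{X=0\}$, and $g=0$ on the core.

\smallskip
{\bf 1. Near the core.} The derivative of $|\grad(u+\delta w)|^\alpha\Delta(u+\delta w)$ at $\delta=0$ is $|\grad u|^\alpha\mathcal Lw$. By compactness of the unit circle and homogeneity, for a small fixed $\delta>0$,
$$\pm\Big(|\grad u|^\alpha\Delta u-|\grad(u\pm\delta w)|^\alpha\Delta(u\pm\delta w)\Big)\ge c\,r^{(k-1)(\alpha+1)-1}.$$
The terms containing $b$, and those of degree $\beta$ in the gradient, are of higher order as $r\to0$. So there is $t_0>0$ such that
\begin{equation}\label{pm}
G[U-\delta W]\le g\le G[U+\delta W]\qquad\hbox{in }\{U\le t_0\}.
\end{equation}
This includes the core, where the gradients and $g$ vanish.

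\smallskip
{\bf 2. An explosive supersolution that touches $U$ on the core.} For $t_1>t_0$ large, $g>0$ and $|\grad U|^{2-m}\le U$ in $\{U\ge t_1\}$. Thus \eqref{hyp} holds with $L=1$. Let $\tau=c_2t_0/(4C_2)$ and let $s$ solve \eqref{ode}. In $\{\tau\le U\le t_1\}$ the function $g$ is bounded and $|\grad U|$ is bounded away from zero. As long as $s\le2$ there, \eqref{chain} gives
$$G[S(U)]-g\ge(s-1)(c\Lambda-C).$$
Fix $\Lambda\ge C/c$, and normalize $S$ by $S(\tau)=\tau+\delta c_2t_0/2$. Then take $\varepsilon$ so small that $s\le2$ on $[\tau,t_1]$ and $S(t_0)<t_0+\delta c_2t_0$.

With these choices, $S(U)$ is a supersolution in $\{\tau\le U<t_*\}$. Moreover $U+\delta W<S(U)$ on $\{U=\tau\}$, and $U+\delta W>S(U)$ on $\{U=t_0\}$. Therefore
$$V=\left\{\begin{array}{ll}
U+\delta W&\hbox{in }\{U\le\tau\},\\[.5ex]
\min\{U+\delta W,\,S(U)\}&\hbox{in }\{\tau\le U\le t_0\},\\[.5ex]
S(U)&\hbox{in }\{t_0\le U<t_*\}
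\end{array}\right.$$
satisfies $G[V]\ge g$ in $\mathcal P=\{U<t_*\}$ and explodes on $\partial\mathcal P$. Also $V\ge U$, with equality on the core.

\smallskip
{\bf 3. The datum $f$.} Choose $\Gamma\in C^\infty(\R)$ such that
\begin{itemize}
\item $\Gamma'=1$ for $t\le t_*$, and $\Gamma'>0$ for $t<t_*+1$;
\item $\Gamma'(t)=e^{-1/(t_*+1-t)}$ just to the left of $t_*+1$;
\item $\Gamma=0$ for $t\ge t_*+1$.
\end{itemize}
Extend $\Gamma(U)$ by zero, and let $u_0$ be the sum of this function and of a translate of it with disjoint support. Define $f=G[u_0]$ where $\grad u_0\ne0$, and $f=0$ elsewhere. In each of the two tori,
$$f=-(\Gamma')^{\alpha+1}|\grad U|^\alpha\Delta U-(\Gamma')^\alpha\Gamma''|\grad U|^{\alpha+2}+(\Gamma')^\beta|\grad U|^\beta .$$
Since $\alpha+1>0$, this function vanishes to infinite order at $U=t_*+1$. Near the cores it is a sum of smooth multiples of homogeneous functions of $X$, smooth away from $X=0$ and of degree greater than $j$. Hence $f\in C^j(\R^N)$, and $u_0$ is a compactly supported solution of $G[u_0]=f$. Let $B$ be a ball containing its support.

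Let $\mathcal P_1,\mathcal P_2$ be the two copies of $\mathcal P$, with cores $\mathcal K_1,\mathcal K_2$. In each of them $u_0$ differs from the corresponding copy of $U$ by a constant. By Step 2 there are explosive supersolutions $V_i\ge u_0$ in $\mathcal P_i$, with $V_i=u_0$ on $\mathcal K_i$.

For $0\le h<\delta c_2t_0$, let $u_h=u_0+(h-\delta W)^+$ in the second copy of $\{U\le t_0\}$, and $u_h=u_0$ elsewhere. By \eqref{pm}, $u_h$ is locally a maximum of subsolutions, so $G[u_h]\le f$ in $\R^N$. Moreover
$$u_h\le V_1\ \hbox{ in }\mathcal P_1,\qquad u_h\le V_2+h\ \hbox{ in }\mathcal P_2,$$
with equality on the cores.

\smallskip
{\bf 4. The ergodic functions.} Let $\Omega\supset B$ be a bounded Lipschitz domain, and let $O_n\subset\Omega$ be $C^2$ domains with $O_n\to\Omega$. Set $\psi_n=u_h-n$ and $\lambda_n=n^{-\alpha-2}$, and use (A) to solve
$$G[v_n]+\lambda_n|v_n|^\alpha v_n=f+\lambda_n|\psi_n|^\alpha\psi_n\ \hbox{ in }O_n,\qquad v_n=0\ \hbox{ on }\partial O_n .$$
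For large $n$, $\psi_n$ is a negative subsolution of this problem. The functions $V_1-n$ and $V_2+h-n$ lie above $\psi_n$, so they are supersolutions in $\mathcal P_1$ and $\mathcal P_2$ respectively. By (B), using also an affine barrier as in Proposition \ref{alt}, we get
$$\psi_n\le v_n\le C\ \hbox{ in }O_n,\qquad v_n=\psi_n\ \hbox{ on }\mathcal K_1\cup\mathcal K_2 .$$
It follows that $\min v_n\to-\infty$ and that both terms containing $\lambda_n$ tend uniformly to zero. By Lemma \ref{compact}(i), a subsequence of $v_n-\min v_n$ converges to a function $v^h$ such that $(0,v^h)$ is an ergodic pair. In particular $c_\Omega=0$, and $u_0$ solves \eqref{dir} with $\mu=c_\Omega$.

Finally, $v^h-u_0$ is constant on each core, and its value on $\mathcal K_2$ exceeds its value on $\mathcal K_1$ by $h$. So different values of $h$ give ergodic functions whose difference is not constant.
\end{proof}

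\begin{thebibliography}{99}

\bibitem{BD1} I. Birindelli, F. Demengel, \emph{Comparison principle and Liouville type results for singular fully nonlinear operators}, Ann. Fac. Sci. Toulouse Math. 13 (2004), 261--287.

\bibitem{BD2} I. Birindelli, F. Demengel, \emph{Regularity and uniqueness of the first eigenfunction for singular fully non linear operators}, arXiv:0909.3803.

\bibitem{BDL1} I. Birindelli, F. Demengel, F. Leoni, \emph{Ergodic pairs for singular or degenerate fully nonlinear operators}, arXiv:1712.02671. Statements are numbered as in the arXiv version.

\bibitem{BDL2} I. Birindelli, F. Demengel, F. Leoni, \emph{Dirichlet problems for fully nonlinear equations with ``subquadratic'' Hamiltonians}, arXiv:1803.06270.

\bibitem{BDL3} I. Birindelli, F. Demengel, F. Leoni, \emph{$C^{1,\gamma}$ regularity for singular or degenerate fully nonlinear operators and applications}, arXiv:1901.05400.

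\bibitem{BDL4} I. Birindelli, F. Demengel, F. Leoni, \emph{A Liouville theorem for fully nonlinear problems with infinite boundary conditions and applications}, arXiv:1911.02489.

\bibitem{CC} L. Caffarelli, X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, AMS Colloquium Publications 43, 1995.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem{CDLP} I. Capuzzo Dolcetta, F. Leoni, A. Porretta, \emph{H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DS} L. Damascelli, B. Sciunzi, \emph{Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$--Laplace equations}, Calc. Var. Partial Differential Equations 25 (2006), 139--159.

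\bibitem{IS} C. Imbert, L. Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013), 196--206.

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem}, Math. Ann. 283 (1989), 583--630.

\bibitem{Le} P. Le, \emph{An improved strong comparison principle for singular $p$--Laplace equations, with applications}, arXiv:2609.07877.

\bibitem{LP} T. Leonori, A. Porretta, \emph{Large solutions and gradient bounds for quasilinear elliptic equations}, Comm. Partial Differential Equations 41 (2016), 952--998.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield, D. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

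\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{P} A. Porretta, \emph{The ``ergodic limit'' for a viscous Hamilton--Jacobi equation with Dirichlet conditions}, Rend. Lincei Mat. Appl. 21 (2010), 59--78.

\bibitem{T} N. S. Trudinger, \emph{Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 453--468.

\end{thebibliography}

\end{document}
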